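\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand\proofname{\bf Proof}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\GD}{{\mathcal N}}
\newcommand{\lam}{\lambda}
\newcommand{\hbeta}{\hat\beta}
\newcommand{\trans}{^{\top}}
\newcommand{\tn}{{|\hspace{-.03cm}|\hspace{-.03cm}|}}
\newcommand{\tr}{\operatorname{tr}}

\title{Short Proofs of the Oracle Inequalities and\\
Their Optimality under Group Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the Group Lasso
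oracle inequalities of Lounici, Pontil, Tsybakov and van de Geer. All
five bounds come from one inequality about a single group, evaluated
at the true coefficients and at zero. The constants improve, and the
restricted eigenvalue condition of order $2s$ is not needed. The
original $\ell_2$ bound is false when $s$ greatly exceeds the number
of relevant groups. We prove it in a range containing every case in
which the original argument is valid, and we prove a corrected bound
for all $s$. We also reprove the matching minimax lower bound. One
random vector replaces the packing sets, the Fano-type theorem and the
three cases of the original proof.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
y=X\beta^*+W,
\end{equation}
where $X$ is a known $N\times K$ matrix and $W$ is Gaussian noise. The
coordinates of $\beta^*$ are divided into known groups, and $\beta^*$
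vanishes on most of them. The Group Lasso \cite{YL} exploits this
structure by penalizing the Euclidean norm of each group.

The main theorem of Lounici, Pontil, Tsybakov and van de Geer
\cite[Theorem 3.1]{LPTV} bounds the prediction error of this
estimator, its estimation error in two norms, and the number of groups
that it selects. Their Theorem 6.1 shows that, in the multi-task
model, the rates are optimal up to a logarithm. (Numbers refer to the
arXiv version.) Our purpose is to simplify the proof of the first
theorem. We treat the second as well, so that both halves of the
optimality statement have elementary proofs. No result is quoted in
either proof.

\subsection{Outline of the main results}

\begin{itemize}
\item Theorem \ref{th:upper} gives the five oracle inequalities. The
optimality of the estimator is used once, by moving one group along a
segment (Lemma \ref{lem:one}). The resulting inequality controls both
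the errors and the number of selected groups.

\item One assertion of \cite[Theorem 3.1]{LPTV} cannot be proved
exactly as printed. Its $\ell_2$ bound tends to zero as the upper
bound $s$ on the sparsity grows, and Remark \ref{rem:l2} gives a
counterexample. We obtain the printed inequality whenever $s$ is at
most $39$ times the true sparsity, and a corrected inequality always.
The other four assertions are obtained without any change in their
scope.

\item Theorem \ref{th:lower} gives the minimax lower bounds for
prediction and for all $(2,p)$-norms, with absolute constants. The
upper eigenvalue condition is required only for single groups.
\end{itemize}

\subsection{Previous work}

The proof in \cite{LPTV} follows Bickel, Ritov and Tsybakov
\cite{BRT}, to whom the restricted eigenvalue condition and the way of
counting selected variables are due. It compares two values of the
objective to bound the errors, and uses the subdifferential of the
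penalty to bound the sparsity. For the $\ell_2$ error it enlarges the
support to $2s$ groups and sums a series. The noise is handled by a
quoted deviation inequality.

Several of these steps have since been shortened. Koltchinskii,
Lounici and Tsybakov \cite{KLT} derive prediction bounds from first
order optimality. The shortest treatment of the Group Lasso known to
us, by Bellec and Tsybakov \cite[Section 5]{BT}, continues this line.
It covers the prediction error with equal weights, using a strong
convexity lemma, a case distinction on the cone and Gaussian
concentration. Coordinatewise and groupwise use of the optimality
conditions appears in Ye and Zhang \cite{YZ} and in Mitra and Zhang
\cite{MZ}; this is the closest antecedent of Lemma \ref{lem:one}. For
the Lasso, Zhou \cite{Zhou} observed that the $s$ largest coordinates
inherit the cone condition, so that a restricted eigenvalue of order
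$s$ controls the $\ell_2$ error. We use her observation with weights.
The calculation in our appendix is that of Laurent and Massart
\cite[Lemma 1]{LM}.

These ideas are not ours. What we add is the reduction of the whole
theorem, with unequal weights, to the single inequality
\eqref{eq:one}. It needs no subdifferential calculus, strong convexity
lemma, case distinction or comparison of restricted eigenvalue
conditions.

The lower bound in \cite{LPTV} rests on two packing lemmas and a
Fano-type theorem from \cite{Tsy}, and it separates three regimes.
Packings and Fano's inequality remain the usual route for row-sparse
models; see, for example, \cite{LK}. Duchi and Wainwright \cite{DW}
showed that packings can be replaced by small ball probabilities, and
Chen, Guntuboyina and Zhang \cite{CGZ} developed this for general
divergences, including $\chi^2$. We combine their principle with the
independent blocks prior \cite[Section 8.6]{Joh}, used for regression
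in \cite{GGWM}, and argue block by block as in Assouad's lemma. Giving
the active group a uniform value in a ball away from the origin makes
both terms of the rate appear at once.

\subsection{Plan of the paper}

Section \ref{sec:method} fixes the notation. Section \ref{sec:upper}
proves the oracle inequalities and Section \ref{sec:lower} proves the
lower bounds. A Gaussian tail bound is proved in the appendix.

\section{Method}\label{sec:method}

Throughout, $X$ is deterministic and $W\sim\GD(0,\sigma^2I_{N\times N})$
with $\sigma>0$. Write $\N_M=\{1,\dots,M\}$. Let $G_1,\dots,G_M$, with
$M\ge2$, be a partition of $\N_K$, and put $K_j=|G_j|$. Set
$\Psi=X\trans X/N$, and let $\Psi_j$ be its diagonal block indexed by
$G_j$. We write $\|\cdot\|$ for the Euclidean norm and $\tn\cdot\tn$
for the spectral norm, and we put $\phi_{\max}=\tn\Psi\tn$.

For $\beta\in\R^K$, let $\beta^j$ be its restriction to $G_j$, and let
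$\|\beta\|_{2,p}$ be the $\ell_p$ norm of
$(\|\beta^1\|,\dots,\|\beta^M\|)$. Put $J(\beta)=\{j:\beta^j\ne0\}$
and $M(\beta)=|J(\beta)|$. For $S\subseteq\N_M$, the vector $\beta_S$
is obtained by setting the groups outside $S$ to zero.

Given positive weights $\lam_1,\dots,\lam_M$, with extreme values
$\lam_{\min}$ and $\lam_{\max}$, a Group Lasso estimator is any
minimizer $\hbeta$ of
\begin{equation}\label{eq:opt}
\frac1N\|X\beta-y\|^2+2\sum_{j=1}^M\lam_j\|\beta^j\|.
\end{equation}
We denote its error by $\Delta=\hbeta-\beta^*$.

The multi-task model consists of $T$ regressions, each with $n$
observations and $M$ variables. It is the case of \eqref{eq:model} in
which $N=nT$, $K=MT$, the matrix $X$ is block diagonal, and group $j$
collects the $T$ coefficients of variable $j$.

\section{Sparsity oracle inequalities}\label{sec:upper}

Fix an integer $1\le s\le M$. The condition on the design is that of
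\cite{LPTV}.

\begin{assumption}[RE($s$)]\label{ass:RE}
There is $\kappa>0$ such that $\kappa\|v_S\|\le\|Xv\|/\sqrt N$ for all
$v\in\R^K$ and $S\subseteq\N_M$ with
\[
|S|\le s\qquad\text{and}\qquad
\sum_{j\notin S}\lam_j\|v^j\|\le3\sum_{j\in S}\lam_j\|v^j\|.
\]
\end{assumption}

The following lemma is all that we need to know about the estimator.

\begin{lemma}\label{lem:one}
Let $q>0$, and suppose that for every $j\in\N_M$
\begin{equation}\label{eq:lam}
\lam_j\ge\frac{2\sigma}{\sqrt N}
\sqrt{\tr(\Psi_j)+2\tn\Psi_j\tn\big(q\log M+\sqrt{K_jq\log M}\big)}.
\end{equation}
Then, on an event $\mathcal A$ of probability at least $1-M^{1-q}$,
every minimizer $\hbeta$ of \eqref{eq:opt} satisfies, for all
$j\in\N_M$ and $b\in\R^{K_j}$,
\begin{equation}\label{eq:one}
2\langle(\Psi\Delta)^j,\hbeta^j-b\rangle+\lam_j\|\hbeta^j-b\|
\le4\lam_j\min\big(\|b\|,\|\hbeta^j-b\|\big).
\end{equation}
\end{lemma}

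\begin{proof}
Let $z=X\trans W/N$ and
$\mathcal A=\{\|z^j\|\le\lam_j/2\text{ for all }j\}$. Since
$z^j\sim\GD(0,\sigma^2\Psi_j/N)$, Lemma \ref{lem:tail} with
$t=q\log M$ and a union bound give $\Prob(\mathcal A^c)\le M^{1-q}$.

Put $d=\hbeta^j-b$, and replace $\hbeta^j$ by
$(1-\varepsilon)\hbeta^j+\varepsilon b$ with $0<\varepsilon<1$. The
first term of \eqref{eq:opt} changes by
$-2\varepsilon\langle(\Psi\Delta-z)^j,d\rangle+O(\varepsilon^2)$, and
the second by at most $2\varepsilon\lam_j(\|b\|-\|\hbeta^j\|)$. The
total change is nonnegative. Dividing by $\varepsilon$ and letting
$\varepsilon\to0$, we get on $\mathcal A$
\[
2\langle(\Psi\Delta)^j,d\rangle
\le\lam_j\|d\|+2\lam_j\big(\|b\|-\|b+d\|\big).
\]
Add $\lam_j\|d\|$ to both sides and use
$\|b\|+\|d\|-\|b+d\|\le2\min(\|b\|,\|d\|)$.
\end{proof}

\begin{theorem}\label{th:upper}
Assume \eqref{eq:lam}, and put
$\Lambda^2=\sum_{j\in J(\beta^*)}\lam_j^2$. With probability at least
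$1-M^{1-q}$, the following holds for every minimizer $\hbeta$ of
\eqref{eq:opt}. For any design,
\begin{equation}\label{eq:slow}
\frac1N\|X(\hbeta-\beta^*)\|^2\le2\lam_{\max}\|\beta^*\|_{2,1}.
\end{equation}
If $M(\beta^*)\le s$ and Assumption \ref{ass:RE} holds, then also
\begin{align}
\frac1N\|X(\hbeta-\beta^*)\|^2&\le\frac{4\Lambda^2}{\kappa^2},
\label{eq:pred}\\
\|\hbeta-\beta^*\|_{2,1}&\le\frac{2\Lambda^2}{\kappa^2\lam_{\min}},
\label{eq:l1}\\
M(\hbeta)&\le\frac{16\phi_{\max}\Lambda^2}{\kappa^2\lam_{\min}^2},
\label{eq:size}\\
\|\hbeta-\beta^*\|&\le\frac{2\Lambda}{\kappa^2}
\Big(1+\frac{\Lambda^2}{s\lam_{\min}^2}\Big)^{1/2}.
\label{eq:l2}
\end{align}
\end{theorem}

\begin{proof}
We work on $\mathcal A$. Write $J=J(\beta^*)$,
$P=\|X\Delta\|/\sqrt N$, $a_j=\lam_j\|\Delta^j\|$ and $A=\sum_ja_j$.
Summing \eqref{eq:one} over $j$ with $b=(\beta^*)^j$ gives
\begin{equation}\label{eq:sum}
2P^2+A\le4\sum_{j\in J}\min\big(\lam_j\|(\beta^*)^j\|,\,a_j\big),
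\end{equation}
and \eqref{eq:slow} follows.

By \eqref{eq:sum}, $A\le4\sum_{j\in J}a_j$, which is the cone
condition for $J$. Hence $\|\Delta_J\|\le P/\kappa$. With
$R=\Lambda/\kappa$, the Cauchy--Schwarz inequality turns
\eqref{eq:sum} into $2P^2+A\le4RP$, that is,
\[
A+2(P-R)^2\le2R^2.
\]
So $P\le2R$ and $A\le2R^2$. These give \eqref{eq:pred} and
\eqref{eq:l1}.

With $b=0$, inequality \eqref{eq:one} shows that
$\lam_j\le2\|(\Psi\Delta)^j\|$ whenever $\hbeta^j\ne0$. Thus
$\lam_{\min}^2M(\hbeta)\le4\|\Psi\Delta\|^2\le4\phi_{\max}P^2$, which
gives \eqref{eq:size}.

Finally, let $S$ index the $s$ largest $a_j$. Then
$\sum_{j\in S}a_j\ge\sum_{j\in J}a_j\ge A/4$, so the cone condition
holds for $S$ too. Outside $S$ we have $a_j\le A/s$. Therefore
\[
\|\Delta\|^2\le\|\Delta_S\|^2+\sum_{j\notin S}\frac{a_j^2}{\lam_{\min}^2}
\le\frac{P^2}{\kappa^2}+\frac{A^2}{s\lam_{\min}^2},
\]
which gives \eqref{eq:l2}.
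\end{proof}

We now compare this with \cite[Theorem 3.1]{LPTV}. There the first
$q\log M$ in \eqref{eq:lam} is doubled, so every choice of weights
allowed there is allowed here. The probability there is $1-2M^{1-q}$,
and the constants in \eqref{eq:slow}--\eqref{eq:size} are $4,16,16,64$
in place of $2,4,2,16$. The remaining assertion is that, under RE($2s$)
with constant $\kappa(2s)$,
\begin{equation}\label{eq:printed}
\|\hbeta-\beta^*\|\le\frac{4\sqrt{10}}{\kappa^2(2s)}\,
\frac{\Lambda^2}{\lam_{\min}\sqrt s}.
\end{equation}
Put $x=\Lambda^2/(s\lam_{\min}^2)$, so that $x\ge M(\beta^*)/s$.
Assumption \ref{ass:RE} holds with $\kappa=\kappa(2s)$, so
\eqref{eq:l2} implies \eqref{eq:printed} as soon as $4(1+x)\le160x$,
that is, $x\ge1/39$. When $s=M(\beta^*)$, it gives \eqref{eq:printed}
with $2\sqrt2$ in place of $4\sqrt{10}$.

\begin{remark}\label{rem:l2}\rm
Some restriction on $x$ is necessary. The proof in \cite{LPTV} bounds
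$1+9x$ by $10x$, and so is valid only for $x\ge1$. For a
counterexample to \eqref{eq:printed}, take $s>640$, $N=K=M=2s$,
$X=\sqrt N\,I_{N\times N}$ and $q=2$. Let all weights equal an
admissible value $\lam$, and let $\beta^*=(2\lam,0,\dots,0)\trans$.
Then $\kappa(2s)=1$, and $\hbeta$ is obtained by soft thresholding
$\beta^*+z$ at level $\lam$. On $\mathcal A$, which has probability at
least $1-1/M$,
\[
\|\Delta\|\ge|z_1-\lam|\ge\lam/2>4\sqrt{10}\,\lam/\sqrt s.
\]
The error is easily repaired. For $\beta^*\ne0$, Theorem
\ref{th:upper} applied with $s=M(\beta^*)$ shows that
\eqref{eq:printed} always holds with $\sqrt{M(\beta^*)}$ in place of
$\sqrt s$. The multi-task corollary in \cite{LPTV} is unaffected: for
equal weights, \eqref{eq:l2} gives
$\|\Delta\|\le2\sqrt2\,\lam\sqrt s/\kappa^2$ whenever
$M(\beta^*)\le s$.
\end{remark}

\section{Minimax lower bounds for arbitrary estimators}\label{sec:lower}

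Consider the multi-task model with $T,n\ge1$ and an integer
$1\le s\le M/2$. Let $GS=\{\beta\in\R^{MT}:M(\beta)\le s\}$.

\begin{assumption}\label{ass:eig}
There are $\kappa_1,\kappa_2>0$ such that
\begin{itemize}
\item[(a)] $\|Xv\|^2\ge n\kappa_1^2\|v\|^2$ whenever $M(v)\le2s$;
\item[(b)] $\|Xv\|^2\le n\kappa_2^2\|v\|^2$ whenever $M(v)\le1$.
\end{itemize}
\end{assumption}

In \cite{LPTV}, part (b) is assumed for all $v$ with $M(v)\le2s$.

\begin{theorem}\label{th:lower}
For $1\le p\le\infty$, with the convention $s^{1/\infty}=1$, put
\[
\psi_{n,p}=\frac{\sigma}{\kappa_2}\frac{s^{1/p}}{\sqrt n}
\Big(1+\frac{\log(eM/s)}T\Big)^{1/2}.
\]
Under Assumption \ref{ass:eig}(b), every estimator $\tau$ satisfies
\begin{equation}\label{eq:low1}
\sup_{\beta^*\in GS}\Prob\Big(\frac{\|\tau-\beta^*\|_{2,p}}{\sqrt T}
\ge\frac{\psi_{n,p}}{208}\Big)\ge\frac13.
\end{equation}
If part (a) holds as well, then
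\begin{equation}\label{eq:low2}
\sup_{\beta^*\in GS}\Prob\Big(\frac{\|X(\tau-\beta^*)\|}{\kappa_1\sqrt{nT}}
\ge\frac{\psi_{n,2}}{416}\Big)\ge\frac13.
\end{equation}
\end{theorem}

\begin{proof}
Put $L=T+\log(eM/s)\ge2$, $m=\lfloor M/s\rfloor\ge2$ and
$r=\sigma\sqrt L/(52\kappa_2\sqrt n)$. Since $M/s\le3m/2$ and
$3e^2/2<12$, we have $e^L\le12^Tm$. Let $B\subset\R^T$ be a ball of
radius $12r$ whose center has norm $14r$. Its points have norms
between $2r$ and $26r$.

Choose $s$ disjoint subsets of $\N_M$ of size $m$, called blocks. Draw
$\beta^*\in GS$, independently of $W$, as follows. In each block, pick
one group uniformly at random and give it a uniform value in $B$, all
choices being independent. Set the other groups to zero.

Say that $v\in\R^{MT}$ \emph{recovers} the block $D$ if
$\|v^j-(\beta^*)^j\|<r$ for all $j\in D$. In that case the active
group is the only $j\in D$ with $\|v^j\|>r$, and its value lies within
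distance $r$ of $v^j$. Hence a fixed $v$ recovers $D$ with probability
at most $m^{-1}12^{-T}\le e^{-L}$.

Let $\mu=X\beta^*_D$ and $y_0=y-\mu$. As $y_0$ is independent of
$\beta^*_D$, the vector $\tau(y_0)$ also recovers $D$ with probability
at most $e^{-L}$. Given $\beta^*$, the likelihood ratio for shifting
$W$ by $\mu$ is
$f=\exp(\langle W,\mu\rangle/\sigma^2-\|\mu\|^2/(2\sigma^2))$. Part
(b) gives $\E f^2=\E\exp(\|\mu\|^2/\sigma^2)\le e^{L/4}$. By the
Cauchy--Schwarz inequality,
\[
\Prob\big(\tau(y)\text{ recovers }D\big)
=\E\big[f\,\mathbf 1\{\tau(y_0)\text{ recovers }D\}\big]
\le e^{-3L/8}<\frac12.
\]
By Markov's inequality, with probability at least $1/3$ fewer than
$3s/4$ blocks are recovered. Then more than $s/4$ groups have error at
least $r$, so
\[
\|\tau-\beta^*\|_{2,p}\ge rs^{1/p}/4=\sqrt T\,\psi_{n,p}/208.
\]
A supremum over $\beta^*$ is at least an average, and \eqref{eq:low1}
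follows.

For \eqref{eq:low2}, let $\tilde\tau$ minimize $\|X(v-\tau)\|$ over
$v\in GS$. This set is a finite union of subspaces, so a measurable
minimizer exists. For every $\beta^*\in GS$, part (a) gives
\[
\kappa_1\sqrt n\,\|\tilde\tau-\beta^*\|
\le\|X(\tilde\tau-\beta^*)\|\le2\|X(\tau-\beta^*)\|.
\]
Now apply \eqref{eq:low1} to $\tilde\tau$ with $p=2$.
\end{proof}

Theorem 6.1 of \cite{LPTV} concerns a nondecreasing loss
$\ell:\R^+\to\R^+$ with $\ell(0)=0$ and $\ell\not\equiv0$. It asserts
that there are $\bar b,\bar c>0$, depending only on $\ell$ and $p$,
such that $\inf_\tau\sup_{\beta^*\in GS}\E\,\ell(\bar bU)\ge\bar c$.
Here $U$ is either normalized error in Theorem \ref{th:lower}, divided
by its rate $\psi_{n,p}$ or $\psi_{n,2}$. To deduce this, choose $u_0$
with $\ell(u_0)>0$, and take $\bar b=416u_0$ and $\bar c=\ell(u_0)/3$.

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:tail}
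If $Z\sim\GD(0,\Sigma)$ in $\R^k$ and $t>0$, then
\[
\Prob\Big(\|Z\|^2>\tr(\Sigma)+2\tn\Sigma\tn\big(t+\sqrt{kt}\big)\Big)
\le e^{-t}.
\]
\end{lemma}

\begin{proof}
We may assume that $\tn\Sigma\tn=1$. Then $\|Z\|^2-\tr(\Sigma)$ has
the law of $\sum_{i=1}^k\rho_i(\xi_i^2-1)$, with $\rho_i\in[0,1]$ and
independent standard Gaussian $\xi_i$. Take
$u=\sqrt t/(\sqrt k+2\sqrt t)<1/2$. Since
$\E e^{w\xi_i^2}=(1-2w)^{-1/2}$ for $w<1/2$,
\[
\log\E e^{u\rho_i(\xi_i^2-1)}=\int_0^{u\rho_i}\frac{2w\,dw}{1-2w}
\le\frac{u^2}{1-2u}=u\sqrt{t/k}.
\]
Markov's inequality bounds the probability by
$\exp\big(u\sqrt{kt}-2u(t+\sqrt{kt})\big)=e^{-t}$.
\end{proof}

\end{document}
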